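\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\homo}{{\mathrm H}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Abelian covers need not increase the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed oriented 3--manifold has the homology, triple cup
products and linking form of a hyperbolic 3--manifold whose first Betti number
does not increase in any finite abelian cover. This answers a question of
Cochran and Masters, and disproves the vanishing Alexander polynomial
conjecture of Liu.
\end{abstract}

\maketitle

\section{Introduction}

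By Agol's theorem \cite{Ag}, a closed hyperbolic 3--manifold has finite covers
with arbitrarily large first Betti number. The easiest covers to construct are
the abelian ones, and their supply grows with $b_1$. Let us call a closed
3--manifold $M$ {\it stable} if $b_1(M')=b_1(M)$ for every finite regular cover
$M'$ with abelian deck group.

Cochran and Masters \cite{CM} found stable hyperbolic manifolds with $b_1=2$ and
$b_1=3$. They asked whether, once $b_1$ is large enough, it can always be
increased in a finite abelian cover \cite[Question A]{CM}. The question came up
again in Liu's work on Euler classes of taut foliations. Liu conjectured that a
closed orientable 3--manifold $M$ with $b_1(M)\ge4$ always has a primitive class
$\psi\in\homo^1(M;\mathbb Z)$ whose Alexander polynomial $\Delta^\psi_M$ is zero
\cite[Conjecture 1.6]{Liu}. This would make $b_1$ unbounded on the cyclic covers
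of $M$. To our knowledge, no stable manifold with $b_1\ge4$ was known. Results on
random manifolds control the covers with a fixed deck group \cite{DT}, or one
cyclic tower \cite{Ba}, but not all abelian covers at once.

In this paper we show that stable manifolds exist in every homological type.

All 3--manifolds are connected and oriented. Write $\gamma_1G=G$ and
$\gamma_{k+1}G=[G,\gamma_kG]$. Two closed 3--manifolds $M,N$ have the {\it same
$k$--type} if there is an isomorphism
$$\pi_1M/\gamma_k\pi_1M\cong\pi_1N/\gamma_k\pi_1N$$
which matches the images of $[M]$ and $[N]$ in the third homology of these
groups. For $k\ge2$, this gives an isomorphism of first homology groups which
preserves the triple cup products and the linking form; see \cite{CGO}.

\begin{thm}\label{Main}
Suppose $N$ is a closed 3--manifold and $k\ge2$. Then there are infinitely many
stable closed hyperbolic 3--manifolds with the same $k$--type as $N$.
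\end{thm}

\begin{cor}\label{Answer}
For every $b\ge0$ there is a stable closed hyperbolic 3--manifold $M$ with
$\homo_1(M;\mathbb Z)\cong\mathbb Z^b$. It satisfies $\Delta_M^\psi\ne0$ for every
primitive class $\psi$. Thus the question of Cochran and Masters has a negative
answer, and Liu's conjecture fails for every $b\ge4$.
\end{cor}

If we do not prescribe the $k$--type, we can control more covers.

\begin{thm}\label{Nilpotent}
For any $b\ge0$ and $c\ge1$ there is a closed hyperbolic 3--manifold $M$ with
$\homo_1(M;\mathbb Z)\cong\mathbb Z^b$, such that:

{\rm(1)} every finite regular cover of $M$ whose deck group is nilpotent of class
at most $c$ has first Betti number $b$;

{\rm(2)} $\homo_1(M;\chi)=0$ for every nontrivial character
$\chi\co\pi_1M\to U(1)$, of finite or infinite order.
\end{thm}

\begin{rem}
Property (2) cannot be added to Theorem \ref{Main}. It always fails when
$b_1\ge4$ and the rational triple cup product is nonzero
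(Proposition \ref{Index}). We do not know whether the bound on the class can be
removed from (1).
\end{rem}

\begin{rem}
Liu proved that a rational point in the interior of a face of the dual Thurston
norm ball becomes the Euler class of a taut foliation in a cyclic cover, provided
$\Delta^\psi_M\ne0$ for a primitive $\psi$ in the cone over the interior of the
dual face \cite[Theorem 1.2]{Liu}. For the hyperbolic manifolds above this applies
to every face. So \cite[Theorem 1.4]{Liu}, which treats $b_1=2,3$, holds for
every positive $b_1$.
\end{rem}

Our method loosely resembles the cabling trick which Ozsv\'ath--Szab\'o \cite{OSz}
and Ni \cite{Ni}, building on Hedden \cite{He}, used to detect the Thurston norm.
In \cite[Section 5]{Ni} a link is replaced by a cable, made by finger moves that
wind $n$ times. The data to be kept are independent of $n$, and for large $n$ a
term growing with $n$ overcomes all the bounded ones. A large parameter $n$ appears twice in our proofs,
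which use twisted homology. For Theorem \ref{Main} we do
surgery on the $n$--strand cable of a fixed link. For Theorem \ref{Nilpotent} we
add fingers with $n$ clasps. As in \cite[Section 2]{Ni}, commutators
play a role: our links consist of products of commutators, so the
surgeries are invisible to ordinary homology. Surgery on null-homologous knots
also underlies the examples in \cite{CM} and \cite{Liu}, where it is chosen to
preserve the Alexander polynomial. Here it is chosen to change it.

Section 2 proves an arithmetic statement, which will let us choose one $n$ for
infinitely many characters. Section 3 collects some facts on twisted homology and
surgery. Theorem \ref{Nilpotent} is proved in Section 4, and Theorem \ref{Main}
in Section 5.

\section{Characters of finite order}

Let $H$ be a finitely generated abelian group. A character
$\chi\co H\to U(1)$ can be applied to the coefficients of a polynomial
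$f\in\mathbb Z[H][T]$, which gives $\chi(f)\in\mathbb C[T]$.

\begin{prop}\label{Arith}
Suppose $f_1,\dots,f_q\in\mathbb Z[H][T]$. Assume that for each nontrivial
character $\chi$ of finite order, the polynomials $\chi(f_1),\dots,\chi(f_q)$ are
not all zero. Then only finitely many integers occur as a common root of
$\chi(f_1),\dots,\chi(f_q)$ for some such $\chi$.
\end{prop}

The proof rests on the equidistribution of Galois orbits of roots of unity. This
is the elementary case of Bilu's theorem \cite{Bi}, and we prove what we need.

\begin{lem}\label{Average}
Fix a cyclotomic field $E\subset\mathbb C$. The average of the conjugates over $E$
of a root of unity $\zeta$ tends to $0$ as the order of $\zeta$ tends to infinity.
\end{lem}
\begin{proof}
Let $E$ be generated by the $e$--th roots of unity, let $m$ be the order of
$\zeta$, and let $d=\gcd(e,m)$. The conjugates are the $\zeta^t$, where
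$t\in(\mathbb Z/m)^*$ and $t\equiv1\bmod d$. By the Chinese remainder theorem, their
sum is a product of sums of the same kind, one for each maximal prime power $p^a$
dividing $m$. Such a factor is a single root of unity if $p^a\mid d$. It is $0$ or
$-1$ if $p\nmid d$, and it is $0$ otherwise. So the sum has absolute value at most
$1$. The number of conjugates is at least $\varphi(m)/[E:\mathbb Q]$, which tends
to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Arith}]
Otherwise there are nontrivial characters $\chi_\nu$ of finite order and integers
$n_\nu$, with $|n_\nu|\to\infty$, such that $\chi_\nu(f_i)(n_\nu)=0$ for all $i$.
Since $H$ is countable, a diagonal argument gives a subsequence with the following
property: for each $h\in H$, either $\chi_\nu(h)$ is eventually constant, or its
order tends to infinity. The elements of the first kind form a subgroup $H_0$. It
is finitely generated, so we may assume that all $\chi_\nu$ have the same
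restriction $\eta$ to $H_0$. Let $E$ be the field generated by the values of
$\eta$, and set
$$A=E[H]\big/\big(h-\eta(h)\;:\;h\in H_0\big).$$
Representatives of the cosets of $H_0$ form a basis of $A$ over $E$. Each
$\chi_\nu$, and each of its Galois conjugates over $E$, defines an $E$--algebra
homomorphism $A\to\mathbb C$.

By hypothesis, some $f=f_i$ has nonzero image in $A[T]$. Write this image as
$$a_dT^d+\dots+a_0,\qquad a_d=\sum_jc_jh_j\ne0,$$
where $c_j\in E$ and the $h_j$ lie in distinct cosets of $H_0$. For a conjugate
$\chi$ of $\chi_\nu$ over $E$, we have
$$|\chi(a_d)|^2=\sum_j|c_j|^2+\sum_{j\ne l}c_j\overline{c_l}\,\chi(h_jh_l^{-1}).$$
When $j\ne l$, the order of $\chi_\nu(h_jh_l^{-1})$ tends to infinity. By
Lemma \ref{Average}, the average of $|\chi(a_d)|^2$ over the conjugates of
$\chi_\nu$ tends to $\sum|c_j|^2>0$. Hence there is an $\varepsilon>0$ such that,
for all large $\nu$, some conjugate $\chi_\nu'$ satisfies
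$|\chi'_\nu(a_d)|\ge\varepsilon$.

Since $n_\nu$ is an integer, it is also a root of $\chi_\nu'(f)$. The coefficients
of this polynomial are bounded by a constant $C$ independent of $\nu$, because
$\chi'_\nu$ is unitary. Therefore $d\ge1$ and $|n_\nu|\le1+C/\varepsilon$, a
contradiction.
\end{proof}

\section{Preliminaries on twisted homology and surgery}

\subsection{Twisted homology}

All representations are finite dimensional and unitary. If $M'\to M$ is a finite
regular cover with deck group $D$, then decomposing the regular representation
gives
\begin{equation}\label{Betti}
b_1(M')=\sum_V\dim V\cdot\dim\homo_1(M;V),
\end{equation}
where $V$ runs over the irreducible representations of $D$. In particular, $M$ is
stable if and only if $\homo_1(M;\chi)=0$ for every nontrivial character $\chi$ of
finite order.

For a primitive $\psi\in\homo^1(M;\mathbb Z)$, let $M_\psi$ be the corresponding
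infinite cyclic cover. The polynomial $\Delta^\psi_M$ is the order of
$\homo_1(M_\psi;\mathbb Z)$ over $\mathbb Z[t^{\pm1}]$, so it vanishes exactly when
this module has positive rank.

\begin{lem}\label{Alexander}
If $M$ is stable, then $\Delta_M^\psi\ne0$ for every primitive $\psi$.
\end{lem}
\begin{proof}
Let $\chi=(-1)^\psi$. By the universal coefficient theorem over
$\mathbb C[t^{\pm1}]$, the quotient
$\homo_1(M_\psi;\mathbb C)/(t+1)$ injects into $\homo_1(M;\chi)=0$. So
$\homo_1(M_\psi;\mathbb C)$ has no free summand.
\end{proof}

\begin{lem}\label{NilVanish}
If $\Gamma$ is nilpotent and $V$ is a nontrivial irreducible representation, then
$\homo_*(\Gamma;V)=0$.
\end{lem}
\begin{proof}
We induct on the class. The center $Z$ acts on $V$ by scalars, and it acts
trivially on $\homo_*(\Gamma;V)$. If some scalar is not $1$, we are done. Otherwise
$V$ is a representation of $\Gamma/Z$. The terms
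$\homo_p(\Gamma/Z;V)\otimes\homo_q(Z;\mathbb C)$ of the Hochschild--Serre spectral
sequence then vanish by induction.
\end{proof}

\subsection{Surgery on cables}\label{sectcable}

\begin{defn}
A link $L=K_1\cup\dots\cup K_r$ in a closed 3--manifold $N$ is {\it admissible} if
its components are null-homologous and have pairwise linking number zero.
\end{defn}

Any finitely many elements of $[\pi_1N,\pi_1N]$ are represented by the components
of an admissible link, since linking numbers can be removed by crossing changes.

Let $L$ be admissible, with exterior $X$, meridians $\mu_j$ and Seifert longitudes
$\lambda_j$. Intersecting Seifert surfaces with $X$, we see that the $\lambda_j$ are
null-homologous in $X$, and that the $\mu_j$ are linearly independent in
$\homo_1(X;\mathbb Z)$.

For $n\ge1$, let $N_n(L)$ be the filling of $X$ along the slopes
$\mu_j+n\lambda_j$. Equivalently, replace each $K_j$ by its untwisted $n$--strand
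cable, and do $+1$ surgery on all $nr$ components. We have canonical
identifications
$$\homo_1(N_n(L);\mathbb Z)=\homo_1(X;\mathbb Z)/\langle\mu_1,\dots,\mu_r\rangle
=\homo_1(N;\mathbb Z).$$

\begin{lem}\label{Type}
Suppose $L$ is admissible and its components lie in $\gamma_k\pi_1N$, where
$k\ge2$. Then $N_n(L)$ has the same $k$--type as $N$.
\end{lem}
\begin{proof}
Let $G=\pi_1X$, and let $R$ be the normal closure of the meridians, so that
$G/R=\pi_1N$. Write $\lambda_j=c_j\rho_j$ with $c_j\in\gamma_kG$ and $\rho_j\in R$.
Then $\rho_j$ is null-homologous in $X$. The group $R/[G,R]$ is generated by the
meridians, so it injects into $\homo_1(X;\mathbb Z)$. Hence $\rho_j\in[G,R]$.

Let $\overline G=\pi_1N_n(L)/\gamma_k\pi_1N_n(L)$, and let $\overline R$ be the
image of $R$ in it. In $\overline G$ we have
$\mu_j=\lambda_j^{-n}=\rho_j^{-n}$, so $\overline R=[\overline G,\overline R]$. As
$\overline G$ is nilpotent, $\overline R$ is trivial. Conversely, the relators
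$\mu_j\lambda_j^n$ lie in $R\,\gamma_kG$. So
$$\overline G=G/R\,\gamma_kG=\pi_1N/\gamma_k\pi_1N.$$
The trace of the surgery on the cable is a cobordism from $N$ to $N_n(L)$. Its
2--handles are attached along curves which are trivial in $\overline G$, so the
maps from the two ends to $K(\overline G,1)$ extend over it. Thus the two
fundamental classes have the same image.
\end{proof}

\section{Nilpotent covers}

In this section we prove Theorem \ref{Nilpotent}. The idea is to make the manifold
bound a 4--manifold whose intersection form is definite for all unitary
coefficients. Changing an equivariant linking matrix by clasps is a classical
technique; compare \cite{Le}.

\begin{prop}\label{Definite}
Let $F$ be the free group of rank $b$, let $w_1,\dots,w_r\in\gamma_kF$ with
$k\ge2$, and let $\Gamma=F/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle$. Then
there is a closed 3--manifold $M$ and an epimorphism $\pi_1M\to\Gamma$ which induces
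isomorphisms
$$\pi_1M/\gamma_k\pi_1M\cong F/\gamma_kF,\qquad\homo_1(M;V)\cong\homo_1(\Gamma;V)$$
for all representations $V$ of $\Gamma$.
\end{prop}
\begin{proof}
Let $W_0$ be the 4--ball with $b$ one-handles, and $N=\partial W_0$. Choose an
admissible link $L\subset N$ whose component $K_j$ represents $w_j$. Attach
2--handles along $L$ with framing $+1$ to get $W$. Then $\pi_1W=\Gamma$ and
$\partial W=N_1(L)$. The group $\homo_2(W;V)$ is the kernel of the cellular boundary
map $V^r\to V^b$, which depends only on the words $w_j$.

We first express the intersection form by a matrix. Extend the core of the $j$--th
handle by a homotopy in $W_0$ to a singular disk $D_j$, whose boundary reads $w_j$
in a spine of $W_0$. Do the same with a parallel spine to get disks $D_j'$. In
general position each family misses the spine used for the other, so the
equivariant intersection numbers of the two families form a matrix $\Lambda$ over
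$\mathbb Z[\Gamma]$. A class $x\in\homo_2(W;V)\subset V^r$ is represented both by
$\sum x_jD_j$ and by $\sum x_jD_j'$. Hence the intersection form is the restriction
of $\langle\Lambda x,y\rangle$. For trivial coefficients every $x$ is a cycle, and
the form is the linking matrix of $L$. So the augmentation of $\Lambda$ is the
identity matrix $I$.

Given $j$ and $g\in\Gamma$, push a finger out of $K_j$ along a path representing
$g$, and clasp it with $K_j$. Give the new component the framing $+1$. The link is
still admissible and represents the same words. The trace of this crossing change
is an immersed annulus with one double point. Inserting it into $D_j$ and $D'_j$
changes $\Lambda_{jj}$ by $\pm(g+g^{-1})$, plus an integer coming from the framing,
and leaves the other entries alone. The integer is determined by the condition on
the augmentation. With the right sign for the clasp, the change is $2-g-g^{-1}$.

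Let $S\subset\Gamma$ be the finite set of elements which occur in the original
matrix $\Lambda$. For each $j$ and each $g\in S$, add $n$ such clasps. The new
4--manifold $W_n$ has the matrix
$$\Lambda_n=\Lambda+n\sum_{g\in S}(2-g-g^{-1})\,I.$$
For $x\in V^r$, set $\mathcal E(x)=\sum_j\sum_{g\in S}|gx_j-x_j|^2$. Since $V$ is
unitary,
$$\langle\Lambda_nx,x\rangle=|x|^2+\langle(\Lambda-I)x,x\rangle+n\,\mathcal E(x).$$
The entries of $\Lambda-I$ are integer combinations of the elements $g-1$, $g\in S$.
So there is a constant $C$, independent of $V$ and $n$, such that
$$|\langle(\Lambda-I)x,x\rangle|\le C\,\mathcal E(x)^{1/2}|x|
\le\tfrac12|x|^2+\tfrac12C^2\mathcal E(x).$$
Fix $n\ge C^2/2$. Then the intersection form on $\homo_2(W_n;V)$ is positive
definite for every $V$.

Let $M=\partial W_n$, and consider the exact sequence
$$\homo_2(W_n;V)\to\homo_2(W_n,M;V)\to\homo_1(M;V)\to\homo_1(W_n;V)\to
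\homo_1(W_n,M;V).$$
The first map is the adjoint of the intersection form, so it is an isomorphism. The
last group is $\homo^3(W_n;V)=0$. Hence
$\homo_1(M;V)\cong\homo_1(W_n;V)=\homo_1(\Gamma;V)$. The map $\pi_1M\to\Gamma$ is
onto, because $W_n$ is built from $M$ with handles of index at least $2$. The
statement on nilpotent quotients follows from Lemma \ref{Type}.
\end{proof}

To make the manifold hyperbolic, we use a consequence of Kawauchi's imitation
theory.

\begin{thm*}[Kawauchi, \cite{Ka}]
For every closed 3--manifold $M$ there is a closed hyperbolic 3--manifold $M^*$ and
an epimorphism $\pi_1M^*\to\pi_1M$ with perfect kernel.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{Nilpotent}]
The group $\Gamma=F/\gamma_{c+1}F$ is finitely generated and nilpotent, hence
finitely presented. Apply Proposition \ref{Definite} to it with $k=c+1$, and then
apply Kawauchi's theorem. An epimorphism with perfect kernel induces isomorphisms
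on nilpotent quotients, and on first homology with coefficients in any
representation of the target. So we get a closed hyperbolic $M$ with
$\pi_1M/\gamma_{c+1}\pi_1M=\Gamma$ and $\homo_1(M;V)\cong\homo_1(\Gamma;V)$ for all
$V$. In particular $\homo_1(M;\mathbb Z)\cong\mathbb Z^b$.

Every character of $\pi_1M$, and every nilpotent quotient of class at most $c$,
factors through $\Gamma$. Both claims now follow from Lemma \ref{NilVanish} and
(\ref{Betti}).
\end{proof}

\section{Proof of the main theorem}

For a general $N$ the definite form of Section 4 is not available. We first treat
one character at a time, and then use Section 2 to treat all characters of finite
order together.

Let $L\subset N$ be an admissible link with $r$ components, such that the group
$$\Gamma=\pi_1N/\langle\!\langle K_1,\dots,K_r\rangle\!\rangle$$
is nilpotent. Put $H=\homo_1(N;\mathbb Z)$. By Subsection \ref{sectcable}, a
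character of $H$ defines local systems on $X$ and on every $N_n(L)$, and it is
trivial on $\partial X$.

\begin{lem}\label{OneChar}
For each nontrivial character $\chi\co H\to U(1)$, there are at most $r$ values of
$n$ with $\homo_1(N_n(L);\chi)\ne0$.
\end{lem}
\begin{proof}
Write the elements of $\homo_1(\partial X;\chi)=\mathbb C^r\oplus\mathbb C^r$ as
pairs $(m,\ell)$, standing for $\sum(m_j\mu_j+\ell_j\lambda_j)$. Up to sign, the
intersection form is
$$\omega\big((m,\ell),(m',\ell')\big)=\langle m,\ell'\rangle-\langle\ell,m'\rangle.$$
By Poincar\'e--Lefschetz duality, the kernel $Z$ of
$\iota\co\homo_1(\partial X;\chi)\to\homo_1(X;\chi)$ has dimension $r$, and $\omega$
vanishes on it.

Attaching 2--cells to $X$ along all the $\mu_j$ and $\lambda_j$ gives a space with
fundamental group $\Gamma$. So the cokernel of $\iota$ is $\homo_1(\Gamma;\chi)$,
which is zero by Lemma \ref{NilVanish}. The filling kills the $r$--dimensional
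subspace $U_n=\{(v,nv)\}$. Therefore
$$\homo_1(N_n(L);\chi)\cong(\mathbb C^r\oplus\mathbb C^r)/(Z+U_n),$$
and this is nonzero exactly when $Z$ contains a vector $(v,nv)$ with $v\ne0$.

If $(v,nv)$ and $(v',n'v')$ both lie in $Z$, then
$$0=\omega\big((v,nv),(v',n'v')\big)=(n'-n)\langle v,v'\rangle.$$
So distinct values of $n$ give orthogonal nonzero vectors in $\mathbb C^r$, and there
are at most $r$ of them.
\end{proof}

\begin{prop}\label{LargeN}
The manifold $N_n(L)$ is stable for all sufficiently large $n$.
\end{prop}
\begin{proof}
Choose a finite presentation of $\pi_1X$ with $s$ generators. Adding the relators
$\mu_j\lambda_j^n$ gives a presentation of $\pi_1N_n(L)$. Since $\mu_j$ and
$\lambda_j$ are trivial in $H$, the Fox derivatives satisfy
$$\partial(\mu_j\lambda_j^n)=\partial\mu_j+n\,\partial\lambda_j$$
over $\mathbb Z[H]$. Hence there is a single matrix $J(T)$ over $\mathbb Z[H][T]$,
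such that $J(n)$ is the Fox matrix of $\pi_1N_n(L)$ for every $n$. For a nontrivial
character $\chi$, we have
$$\dim\homo_1(N_n(L);\chi)=s-1-\mathrm{rank}\,\chi(J(n)).$$

Let $f_1,\dots,f_q$ be the minors of $J(T)$ of size $s-1$. Then
$\homo_1(N_n(L);\chi)\ne0$ if and only if $n$ is a common root of the $\chi(f_i)$. By
Lemma \ref{OneChar}, these polynomials are not all zero. By
Proposition \ref{Arith}, for all large $n$ we have $\homo_1(N_n(L);\chi)=0$ for every
nontrivial $\chi$ of finite order. Now apply (\ref{Betti}).
\end{proof}

It remains to choose the link. We need the following case of a theorem of Myers,
combined with Thurston's hyperbolization theorem \cite{Th}.

\begin{thm*}[Myers, \cite{My}]
In a compact 3--manifold whose boundary is empty or a union of tori, every closed
curve is homotopic to a knot whose complement is hyperbolic of finite volume.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{Main}]
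The nilpotent group $\pi_1N/\gamma_k\pi_1N$ is finitely presented, so
$\gamma_k\pi_1N$ is the normal closure of finitely many elements. Represent them by
an admissible link $L_0$. By Myers' theorem, the exterior of $L_0$ contains a
null-homotopic knot $K_0$ such that $L=L_0\cup K_0$ has hyperbolic complement. The
link $L$ is admissible, and its components still normally generate $\gamma_k\pi_1N$.

By Lemma \ref{Type}, every $N_n(L)$ has the same $k$--type as $N$. By
Proposition \ref{LargeN}, it is stable for large $n$. By Thurston's hyperbolic Dehn
surgery theorem \cite{Th}, it is hyperbolic for large $n$, and the cores of the
filling are geodesics whose lengths tend to zero. So infinitely many of these
manifolds are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Answer}]
Apply Theorem \ref{Main} to $\#^b(S^1\times S^2)$, and use Lemma \ref{Alexander}.
\end{proof}

\begin{rem}
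Proposition \ref{LargeN} also gives concrete surface bundles. Let $\Sigma$ be a closed
surface of genus $g\ge2$. The $4g$--gon with opposite sides identified gives $2g$
simple loops which generate $\pi_1\Sigma$ and cross pairwise once. The commutator of
each pair is represented by a separating simple closed curve. Place these curves
$c_1,\dots,c_r$ in distinct fibers of $\Sigma\times S^1$. They form an admissible
link, and they normally generate the commutator subgroup. Surgery on a curve in a
fiber composes the monodromy with a power of a Dehn twist. So the mapping torus of
$T_{c_1}^n\cdots T_{c_r}^n$, which has $b_1=2g+1$, is stable for all large $n$.
\end{rem}

Finally, we show that the restriction to characters of finite order is essential in
Theorem \ref{Main}. The argument is a standard use of the family of signature
operators introduced by Lusztig \cite{Lu}.

\begin{prop}\label{Index}
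Suppose $M$ is closed, $b_1(M)\ge4$, and
$\langle a_1a_2a_3,[M]\rangle\ne0$ for some $a_i\in\homo^1(M;\mathbb Z)$. Then
$\homo_1(M;\chi)\ne0$ for some nontrivial unitary character $\chi$.
\end{prop}
\begin{proof}
Choose $a_4\in\homo^1(M;\mathbb Z)$ independent of $a_1,a_2,a_3$, and an irrational
number $\xi$. The characters
$$\chi_\theta=\exp2\pi i\,(\theta_1a_1+\theta_2a_2+\theta_3a_3+\xi a_4),\qquad
\theta\in T^3=\mathbb R^3/\mathbb Z^3,$$
are all nontrivial, so $\homo_0$ and $\homo_3$ vanish with these coefficients.
Suppose that $\homo_1(M;\chi_\theta)=0$ for all $\theta$. Then $\homo_2$ vanishes too,
as the Euler characteristic is zero. So the odd signature operators twisted by the
$\chi_\theta$ are all invertible, and the index of this family in $K^1(T^3)$ is zero.

The flat bundles $\chi_\theta$ form a line bundle over $M\times T^3$ with real first
Chern class $\pm\sum_{i=1}^3a_i\times d\theta_i$. By the index theorem for families of
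self-adjoint operators \cite[Section 3]{APS}, the Chern character of the index,
evaluated on $[T^3]$, is a nonzero multiple of $\langle a_1a_2a_3,[M]\rangle$. This is
a contradiction.
\end{proof}

\end{document}
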